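\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[colorlinks=true, citecolor=cyan, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\xa}{x^{(a)}}
\newcommand{\xb}{x^{(b)}}
\newcommand{\va}{v^{(a)}}
\newcommand{\vb}{v^{(b)}}
\newcommand{\ya}{y^{(a)}}
\newcommand{\yb}{y^{(b)}}
\newcommand{\Hab}{H^{(ab)}}
\newcommand{\Rv}{\tau R^0_V}

\title[A short proof of flocking with time delay]{A short proof of flocking for the Cucker-Smale model with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez Cartabia proved that the Cucker-Smale model with a time delay of any size has unconditional flocking when the influence function is not integrable, with an exponential rate independent of the number of particles. We give a short proof of this theorem, with the same rate. It consists of one monotonicity identity and one telescoping sum.
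\end{abstract}

\maketitle

\section{Introduction}

The model of Cucker and Smale \cite{CS} describes a group of particles, each of which steers its velocity towards those of the others, giving less weight to distant ones. This note concerns the version in which information about the other particles arrives with a delay $\tau>0$.

Let $A$ be a set of $N\geq 2$ particles, and let $\xa(t),\va(t)\in\R^d$ be the position and the velocity of $a\in A$. For $t>0$ they satisfy
\begin{equation}\label{system}
\left\{\begin{aligned}
\frac{d}{dt}\xa(t)&=\va(t),\\
\frac{d}{dt}\va(t)&=\sum_{b:b\neq a}\Hab(t)\left(\vb(t-\tau)-\va(t)\right),
\end{aligned}\right.
\end{equation}
with the weights
\begin{equation}\label{weights}
\Hab(t):=\frac{1}{N-1}\,\psi\left(\left|\xa(t)-\xb(t-\tau)\right|\right).
\end{equation}
The influence function $\psi:[0,\infty)\to[0,\infty)$ is Lipschitz and non-increasing. The initial conditions are arbitrary continuous functions $\xa,\va$ on $[-\tau,0]$.

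\begin{defi}
The diameters of the positions and of the velocities are
$$d_X(t):=\max_{a,b\in A}\left|\xa(t)-\xb(t)\right|,\qquad d_V(t):=\max_{a,b\in A}\left|\va(t)-\vb(t)\right|.$$
A solution has \emph{asymptotic flocking} if $d_X$ is bounded and $d_V(t)\to0$ as $t\to\infty$. Flocking is \emph{unconditional} if it occurs for all initial conditions.
\end{defi}

Without delay, flocking is unconditional when $\int_0^\infty\psi=\infty$, see Ha and Liu \cite{HL}. Earlier results with delay, such as \cite{CH,CL}, restrict the delay or the initial conditions. Haskovec \cite{H} gave a simple argument that allows any delay, but it is for normalized weights and $N\geq3$, and for $\psi(r)=(1+r^2)^{-\beta}$ it stops short of the critical exponent $\beta=1/2$. The full result for \eqref{system}, stated below as Theorem \ref{main}, is due to Rodriguez Cartabia \cite{RC}. His proof combines a maximum principle, several Gr\"onwall estimates and a contraction lemma with two cases. The contraction factors are then interpolated in time to build a Lyapunov functional. Continelli \cite{C} extended that argument to time-dependent delays.

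The work closest to ours is that of Haskovec and Rodriguez Cartabia \cite[Section 3]{HRC}, on a different model in which the delay grows with the distance. Assuming that the delays stay bounded, they compare later velocities with the velocities at one fixed time, and find that the convex hull of the velocities shrinks by a homothety centered at the mean velocity. Lemma \ref{lemma} below is the counterpart of this statement for \eqref{system}, and we do not claim the statement as new. In \cite{HRC} it takes three lemmas, in which the variation-of-constants formula is substituted into itself and the resulting convex combinations are tracked term by term.

Our contribution is a shorter route through both halves of the problem. For the velocities we observe that, if $f$ is an affine function which is positive on the initial velocities, then
$$t\longmapsto e^{\psi(0)t}f\big(\va(t)\big)\quad\text{is non-decreasing for }t\geq0.$$
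This one fact gives the maximum principle and the contraction in a few lines. For the positions, a telescoping sum replaces the Lyapunov functional. We need no Gr\"onwall estimate and no distinction of cases, and no diameter is differentiated.

The tools are classical. Convex hulls are used as Lyapunov functions for consensus by Moreau \cite{M}, and positivity is used for delayed consensus in \cite{PC}. Shifting a generator to make its entries non-negative, and Doeblin's method of extracting a common part from all transition probabilities, come from the theory of Markov chains (see \cite{S}). The telescoping sum is a discrete form of the idea of Ha and Liu \cite{HL}.

Section \ref{sec:main} states the theorem and Section \ref{sec:proof} proves it. Section \ref{sec:variable} shows that the same proof covers delays that depend on time and on the pair of particles.

\section{Main theorem}\label{sec:main}

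We measure the initial conditions by
$$I_0:=\max_{a,b\in A}\ \max_{s,t\in[-\tau,0]}\left|\va(s)-\vb(t)\right|,$$
$$R_V^0:=\max_{a\in A}\ \max_{s\in[-\tau,0]}\left|\va(s)\right|,\qquad d_X^0:=\max_{s\in[-\tau,0]}d_X(s).$$

\begin{thm}[Rodriguez Cartabia \cite{RC}]\label{main}
For every $\tau>0$ the system \eqref{system} has a unique global solution. If
\begin{equation}\label{tail}
\int_0^\infty\psi(r)\,dr=\infty,
\end{equation}
then there are constants $d^*\geq0$ and $C>0$ such that
\begin{equation}\label{conclusion}
d_X(t)\leq d^*\qquad\text{and}\qquad d_V(t)\leq I_0\,e^{-C(t-2\tau)}\qquad\text{for all }t\geq-\tau.
\end{equation}
They depend only on $\psi$, $\tau$, $I_0$, $R_V^0$ and $d_X^0$. In particular, they are independent of $N$.
\end{thm}

\begin{rem}
The constants are given in \eqref{dstar} and \eqref{rate}. For the classical influence function, a multiple of $(\sigma^2+r^2)^{-\beta}$, condition \eqref{tail} means $\beta\leq1/2$. This range cannot be enlarged, see \cite[Proposition 4.1]{RC}.
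\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Subsection \ref{sub:pre} settles existence and fixes the notation. Subsection \ref{sub:lemma} contains the only lemma, which is iterated in Subsection \ref{sub:proof}.

\subsection{Preliminaries}\label{sub:pre}

Put $K:=\psi(0)$. Suppose that the solution is known up to time $n\tau$. On $[n\tau,n\tau+\tau]$ the delayed terms are then given continuous functions, so \eqref{system} is an ordinary differential equation. Its right-hand side is continuous, is locally Lipschitz in the unknowns, and grows at most linearly because $0\leq\psi\leq K$. Hence it has a unique solution on the whole interval. By induction there is a unique global solution, and it is $\mathcal C^1$ for $t>0$.

From now on we assume \eqref{tail}. Since $\psi$ is non-increasing, it is then positive everywhere.

\begin{defi}
The mean velocity and the contraction coefficient are
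$$\bar v(t):=\frac1N\sum_{b\in A}\vb(t),\qquad \theta(r):=e^{-3K\tau}\min\left\{1,\ \tau e^{K\tau}\psi(r)\right\}.$$
\end{defi}

The function $\theta$ is non-increasing with values in $(0,1)$. Its integral over $[0,\infty)$ diverges, because $\theta\geq e^{-3K\tau}\min\{1/K,\tau\}\,\psi$.

We also recall that a point outside a compact convex set $\Omega\subset\R^d$ is strictly separated from it by a hyperplane. In other words,
\begin{equation}\label{separation}
\text{if $f(z)\geq0$ for every affine $f:\R^d\to\R$ positive on $\Omega$, then $z\in\Omega$.}
\end{equation}

\subsection{Auxiliary lemma}\label{sub:lemma}

\begin{lem}\label{lemma}
Let $T\geq0$, and let $\Omega$ be a compact convex set that contains all the velocities during $[T-\tau,T]$.
\begin{enumerate}
\item[(i)] The set $\Omega$ contains all the velocities for $t\geq T-\tau$.
\item[(ii)] If $|\xa(t)-\xb(t-\tau)|\leq r$ for all $a\neq b$ and $t\in[T+\tau,T+2\tau]$, then the set
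$$\Omega':=\theta(r)\,\bar v(T)+(1-\theta(r))\,\Omega$$
contains all the velocities for $t\geq T+2\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be affine and positive on $\Omega$, and put $\ya(t):=e^{K(t-T)}f(\va(t))$. By \eqref{system}, for $t>T$,
\begin{equation}\label{identity}
\frac{d}{dt}\ya(t)=\Big(K-\sum_{b:b\neq a}\Hab(t)\Big)\ya(t)+e^{K\tau}\sum_{b:b\neq a}\Hab(t)\,\yb(t-\tau).
\end{equation}
All the coefficients are non-negative by \eqref{weights}, and the functions $\ya$ are positive on $[T-\tau,T]$. From time $T$ on they cannot decrease as long as they are all positive, so there is no first time at which one of them vanishes. Thus \emph{every $\ya$ is positive and non-decreasing on $[T,\infty)$}. Positivity and \eqref{separation} give (i).

For (ii), note that for $s\in[T+\tau,T+2\tau]$ we have $\Hab(s)\geq\psi(r)/N$ and $\yb(s-\tau)\geq\yb(T)$. Integrating \eqref{identity} over this interval and using monotonicity outside it, we get for $t\in[T+2\tau,T+3\tau]$
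\begin{align*}
e^{3K\tau}f(\va(t))\geq\ya(t)&\geq\ya(T)+\frac{\tau e^{K\tau}\psi(r)}{N}\sum_{b:b\neq a}\yb(T)\\
&\geq\min\left\{1,\ \tau e^{K\tau}\psi(r)\right\}f(\bar v(T)).
\end{align*}
That is, $f(\va(t))\geq\theta(r)f(\bar v(T))$. As $f$ is affine, this says that $f(z)\geq0$ at the point
$$z:=\frac{\va(t)-\theta(r)\,\bar v(T)}{1-\theta(r)}.$$
By \eqref{separation}, $z\in\Omega$, which means $\va(t)\in\Omega'$. Part (i), applied to $\Omega'$ at time $T+3\tau$, extends this to all later times.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub:proof}

We apply the lemma at the times $T=3n\tau$. The resulting bounds for the velocities and the positions are the sequences
\begin{equation}\label{recursion}
\begin{aligned}
D_0&:=I_0, &\qquad D_{n+1}&:=(1-\theta(R_n))\,D_n,\\
R_0&:=\Rv+d_X^0+3\tau I_0, &\qquad R_{n+1}&:=R_n+3\tau D_{n+1}.
\end{aligned}
\end{equation}

\begin{proof}
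\textit{Step 1.} We show by induction on $n\geq0$ that
\begin{enumerate}
\item[(a)] a compact convex set $\Omega_n$ of diameter $D_n$ contains all the velocities for $t\geq3n\tau-\tau$;
\item[(b)] $\Rv+d_X(t)\leq R_n$ for $-\tau\leq t\leq3n\tau+3\tau$.
\end{enumerate}
Let $\Omega_0$ be the closed convex hull of the initial velocities, which has diameter $I_0$. For $n=0$, (a) is Lemma \ref{lemma}(i), and (b) follows from $d_X(t)\leq d_X(0)+tI_0$ for $t\geq0$. Moreover, no point of $\Omega_0$ has norm larger than $R_V^0$, so
\begin{equation}\label{distance}
\left|\xa(t)-\xb(t-\tau)\right|\leq\Rv+d_X(t)\qquad\text{for }t\geq\tau.
\end{equation}

Assume (a) and (b) for $n$. By \eqref{distance}, Lemma \ref{lemma}(ii) applies to $\Omega_n$ with $T=3n\tau$ and $r=R_n$. The set $\Omega_{n+1}:=\Omega_n'$ has diameter $D_{n+1}$, which gives (a) for $n+1$. Consequently $d_X$ grows by at most $3\tau D_{n+1}$ during $[3n\tau+3\tau,3n\tau+6\tau]$, which gives (b) for $n+1$.

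\textit{Step 2.} Since $\theta$ is non-increasing and $D_{n+1}\leq D_n$, \eqref{recursion} yields
$$\int_{R_n}^{R_{n+1}}\theta(r)\,dr\leq3\tau\,\theta(R_n)D_n=3\tau\,(D_n-D_{n+1}).$$
Summing, we obtain $\int_{R_0}^{R_n}\theta\leq3\tau I_0$ for every $n$. As $\theta$ is positive and its integral diverges, there is a unique $d^*\geq R_0$ with
\begin{equation}\label{dstar}
\int_{R_0}^{d^*}\theta(r)\,dr=3\tau I_0,
\end{equation}
and $R_n\leq d^*$ for every $n$. By (b), $d_X(t)\leq d^*$ for all $t\geq-\tau$.

\textit{Step 3.} Since $\theta(R_n)\geq\theta(d^*)$, we have $D_n\leq I_0e^{-3n\tau C}$ with
\begin{equation}\label{rate}
C:=\frac1{3\tau}\ln\frac{1}{1-\theta(d^*)}>0.
\end{equation}
Given $t\geq-\tau$, choose $n\geq0$ with $3n\tau-\tau\leq t<3n\tau+2\tau$. By (a),
$$d_V(t)\leq D_n\leq I_0e^{-3n\tau C}\leq I_0e^{-C(t-2\tau)}.$$
The constants in \eqref{dstar} and \eqref{rate} involve only $\psi$, $\tau$, $I_0$, $R_V^0$ and $d_X^0$.
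\end{proof}

\begin{rem}
Nothing is lost in the rate. Once $r^*:=\Rv+\sup_{t\geq0}d_X(t)$ is known to be finite, \eqref{distance} allows us to use Lemma \ref{lemma}(ii) with $r=r^*$ at every stage. So \eqref{conclusion} also holds with $\theta(r^*)$ in place of $\theta(d^*)$ in \eqref{rate}. This is exactly the rate in \cite{RC}, where $\theta(r^*)$ is written $e^{-K\tau}\tau\phi(\infty)$.
\end{rem}

\section{The case of variable delays}\label{sec:variable}

Delays that depend on the pair of particles are studied in \cite{CCP} for more general interaction graphs, with rates that depend on $N$ (see also the discussion in \cite{C2}). When all the particles interact, the proof above gives a rate independent of $N$.

\begin{prop}
In \eqref{system} and \eqref{weights}, replace $t-\tau$ by $t-\tau^{(ab)}(t)$, where the functions $\tau^{(ab)}:[0,\infty)\to[0,\tau]$ are continuous. If \eqref{tail} holds, then every global solution satisfies \eqref{conclusion}, with $d^*$ and $C$ defined by \eqref{dstar} and \eqref{rate} from the function
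$$\theta(r):=e^{-3K\tau}\min\{1,\tau\psi(r)\}.$$
\end{prop}

\begin{proof}
Make the same replacement in Lemma \ref{lemma}(ii), \eqref{identity} and \eqref{distance}. The factor $e^{K\tau}$ in \eqref{identity} becomes $e^{K\tau^{(ab)}(t)}\geq1$, inside the sum, which accounts for the new $\theta$. Apart from this factor, the proofs in Subsections \ref{sub:lemma} and \ref{sub:proof} use only that the delayed time lies in $[t-\tau,t]$, so they apply unchanged.
\end{proof}

\end{document}
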